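\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Geography of Genus $2$ Lefschetz Fibrations from Fiber Sums Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura bounded the Chern numbers of genus $2$ Lefschetz fibrations and realized most of the allowed region by simply connected, minimal examples.
We give a short proof of his theorem.
The main step is a derivation of positive factorizations of types $(6,2)$, $(4,3)$ and $(6,7)$, all at once, from the $3$-chain relation and a power of the lantern relation.
Every example is then a fiber sum.
The proof uses no pictures of curves, no rational blow downs and no previously constructed small fibrations.
\end{abstract}

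\section{Introduction}

The geography problem asks which pairs $(\chi_h,c_1^2)$ occur in a given class of $4$-manifolds.
For genus $2$ Lefschetz fibrations this pair carries the same information as the \emph{type} $(n,s)$, which counts the non-separating and the separating vanishing cycles.
The difficult examples are those with many separating cycles.
Baykur and Korkmaz \cite{BK} treated the simply connected, minimal fibrations with $b^+\le 3$, leaving open the type $(10,10)$.
Nakamura \cite{Nak} settled that case as part of the following theorem, which we reprove here.

\begin{thm}[Nakamura]\label{main}
Every genus $2$ Lefschetz fibration $(X,f)$ satisfies
\[2\chi_h(X)-6\le c_1^2(X)\le 6\chi_h(X)-3,\]
and the second inequality is strict when $X$ is simply connected.
For all integers $x,y$ with $y\ge0$ and $2x-6\le y\le 5.5x-3$, there is a genus $2$ Lefschetz fibration whose total space is simply connected and minimal and has $\chi_h=x$ and $c_1^2=y$.
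\end{thm}

The original construction starts from a factorization of type $(4,3)$ due to Hamada and from a list of examples in \cite{BK}.
To pass the line $c_1^2=5\chi_h-3$ it alternates fiber sums, Hurwitz moves and lantern substitutions.
Minimality then rests on viewing these substitutions as rational blow downs \cite{EG} and on a theorem of Dorfmeister \cite{Dor}.

Fiber sums suffice once a factorization of type $(6,7)$ is available.
Xiao \cite{Xiao} constructed holomorphic fibrations of types $(4,3)$, $(6,7)$ and $(12,19)$, and Szab\'o \cite{Sz} recently computed their vanishing cycles by transporting branched covers of a torus across a tiling of the base.
See also \cite{Akh,AS,Huang}.
Quoting these results would only move the difficulty elsewhere.
Our contribution is an elementary derivation of all the small factorizations needed, including one of type $(6,7)$.
It consists of one lantern computation and two short braid identities, given in Sections \ref{multi} and \ref{three}.

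Beyond textbook facts, the proof uses only Matsumoto's signature formula and the minimality of fiber sums.
Several of its steps are borrowed.
Twisting a fiber sum to kill the fundamental group is a standard device, used for small genus $2$ fibrations in \cite{AM,BK}.
Trading a separating twist for twelve non-separating ones is discussed in \cite{BK}, and powers of the lantern relation appear in \cite{BKM}.
The inequalities, which are the easy part of the theorem, are proved essentially as in \cite{BK,Nak}.

\section{Background and Prior Results}

\subsection{Lefschetz Fibrations and Positive Factorizations}

Our Lefschetz fibrations have base $S^2$, at least one critical point, and at most one critical point in each fiber.
They are relatively minimal, so all vanishing cycles are essential.
These usual conventions are implicit in \cite{Nak}: without them, $\Sigma_2\times S^2$ and blow ups would violate the inequalities.
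A $4$-manifold is \emph{minimal} if it contains no embedded sphere of square $-1$.

Let $\Sigma=\Sigma_2$ be the closed oriented surface of genus $2$, and let $t_a$ be the right-handed Dehn twist along a curve $a$.
We say that a mapping class \emph{has type $(n,s)$} if it can be written as a product of $n$ such twists along non-separating curves and $s$ along essential separating curves, in some order.
Types are preserved by conjugation and add under products.
A \emph{positive factorization} is such a nonempty expression for the identity.
If $W$ is one and $\psi$ is a mapping class, then $W^\psi$ is obtained by replacing each $t_a$ with $t_{\psi(a)}=\psi t_a\psi^{-1}$.

We use the following facts from \cite[Chapters 8 and 10]{GS}.
A positive factorization determines a genus $2$ Lefschetz fibration $(X,f)$ whose vanishing cycles are its twist curves.
The map $\pi_1(\Sigma)\to\pi_1(X)$ is onto and kills the vanishing cycles.
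The manifold $X$ has a symplectic form for which the fibers are symplectic.

A fibration of type $(n,s)$ has Euler characteristic $e=n+s-4$ and signature $\sigma=-(3n+s)/5$ \cite{Mat,Endo}.
Put $m=(n+2s)/10$.
Since $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$, we get
\begin{equation}\label{inv}
e=10m-s-4,\qquad \sigma=s-6m,\qquad \chi_h=m-1,\qquad c_1^2=2m+s-8.
\end{equation}
As $X$ is almost complex, $\chi_h$ is an integer, so $m$ is a positive integer.

The product of two positive factorizations describes a fiber sum.
A fiber sum of two nontrivial, relatively minimal Lefschetz fibrations of positive genus is minimal, by Usher \cite{Ush}; see \cite[Theorem 1]{Bay} for a short proof.
We use this in the following form.

\begin{prop}[Usher]\label{usher}
If $W$ and $W'$ are positive factorizations, the total space determined by $WW'$ is minimal.
\end{prop}

\subsection{Relations among Dehn Twists}

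Let $c_1,\dots,c_5$ be the standard chain on $\Sigma$: consecutive curves meet once and the others are disjoint.
Write $t_i=t_{c_i}$.
Besides the braid and commutation relations we need four standard relations, all found in \cite{FM}.
The $3$-chain relation and the hyperelliptic relation are
\begin{equation}\label{chain}
(t_1t_2t_3)^4=t_5^2,\qquad\qquad H:=(t_1t_2t_3t_4t_5^2t_4t_3t_2t_1)^2=1.
\end{equation}
The $2$-chain relation writes the twist along an essential separating curve as $(t_at_b)^6$, with $a$ and $b$ non-separating.
Making this replacement in a positive factorization will be called an \emph{expansion}.
It changes $(n,s)$ to $(n+12,s-1)$, and hence $(m,s)$ to $(m+1,s-1)$.

The fourth is the lantern relation.
Call three disjoint curves a \emph{triple} if they cut $\Sigma$ into two pairs of pants, each with one boundary circle on each curve.
For example, $(c_1,c_3,c_5)$ is a triple.
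By matching the pairs of pants, we can carry any ordered triple to any other by an orientation-preserving homeomorphism.

Cutting $\Sigma$ along $c_1$ and $c_3$ leaves a four-holed sphere containing $c_5$.
We may take $c_5$ as the first of the three interior curves of a lantern on this sphere.
These three curves divide the four holes into pairs in the three possible ways.
The curve $\delta$ that pairs the two copies of $c_1$ is separating in $\Sigma$, while the remaining curve $c$ makes $(c_1,c_3,c)$ a triple.
The lantern relation reads
\begin{equation}\label{lantern}
t_5\,t_\delta\,t_c=t_1^2t_3^2 .
\end{equation}
(If the last two twists come in the other order, replace $\delta$ by $t_c(\delta)$.)
Both $t_1$ and $t_3$ commute with each twist on the left.

Finally, for any mapping class $\phi$, any curve $a$ and any $k\ge1$, induction on $k$ gives
\begin{equation}\label{power}
\phi^{-k}(\phi\, t_a)^k=t_{\phi^{1-k}(a)}\cdots t_{\phi^{-1}(a)}\,t_a .
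\end{equation}
The right side is a product of $k$ twists, all separating or all non-separating according as $a$ is.

\section{Positive Factorizations of Types $(6,2)$, $(4,3)$ and $(6,7)$}

The plan is to write the identity as a product of positive twists and of multitwists with one negative exponent.
We first show that such multitwists can themselves be positive products.

\subsection{Multitwists}\label{multi}

For integers $p,q,r$ put
\[[p,q,r]=t_1^{\,p}\,t_3^{\,q}\,t_5^{\,r}.\]
Because all ordered triples are equivalent, the conjugacy class of $[p,q,r]$ does not change if we permute $p,q,r$ or use another triple of curves.

Let $k\ge1$.
By \eqref{lantern} we have $t_5t_\delta=t_1^2t_3^2t_c^{-1}$, so $(t_5t_\delta)^k=t_1^{2k}t_3^{2k}t_c^{-k}$ and
\[[p,q,-k]=\Big(t_5^{-k}(t_5t_\delta)^k\Big)\cdot\Big(t_1^{\,p-2k}\,t_3^{\,q-2k}\,t_c^{\,k}\Big).\]
The first factor has type $(0,k)$ by \eqref{power}.
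The second is conjugate to $[p-2k,q-2k,k]$.
This proves the following.

\begin{prop}\label{flip}
Let $k\ge1$. If $[p-2k,\,q-2k,\,k]$ has type $(n,s)$, then $[p,q,-k]$ has type $(n,s+k)$.
\end{prop}

We apply it four times.
In the last two rows below, the middle entry is a permutation of the first entry of an earlier row.
\[
\begin{array}{c|c|c}
[p,q,-k] & [p-2k,\,q-2k,\,k] & \text{type of }[p,q,-k]\\ \hline
{[2,2,-1]} & [0,0,1] & (1,1)\\
{[4,4,-2]} & [0,0,2] & (2,2)\\
{[6,3,-2]} & [2,-1,2] & (1,3)\\
{[12,4,-3]} & [6,-2,3] & (1,6)
\end{array}
\]

\subsection{Three Forms of the Chain Relation}\label{three}

Put $\rho=t_1t_2t_3$, so that $\rho^4=t_5^2$.
Note that $t_5$ commutes with $t_1,t_2,t_3$.
The braid relations give $\rho t_1=t_2\rho$ and $\rho t_2=t_3\rho$, and therefore
\[(t_1\rho)^3=t_1t_2t_3\,\rho^3=t_5^2 .\]
With $\mu=t_2^{-1}(t_1t_3)t_2$ they also give
\[\rho^2=t_1t_2t_1\cdot t_3t_2t_3=t_1\cdot t_2t_1t_2\cdot t_3t_2=t_1^2t_2t_1t_3t_2=t_1^2t_2^2\,\mu ,\]
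and therefore
\[(t_1^2\rho)^2=t_1^2t_2^2\,\rho^2=\rho^2\mu^{-1}\rho^2=t_5^2\cdot\rho^{-2}\mu^{-1}\rho^2 .\]

Now set $\phi_k=t_1^kt_3$.
Conjugation by $t_3$ takes $t_1^{k-1}\rho$ to $\phi_kt_2$.
We conjugate the formulas for $\rho^4$, $(t_1\rho)^3$ and $(t_1^2\rho)^2$ by $t_3$, and square the last one.
With $g=t_3\rho^{-2}t_2^{-1}$, which commutes with $t_5$, the result is
\[(\phi_1t_2)^4=t_5^2,\qquad (\phi_2t_2)^3=t_5^2,\qquad (\phi_3t_2)^4=t_5^4\cdot g\,(t_1t_3)^{-2}g^{-1}.\]
Since $\phi_1^4=t_1^4t_3^4$, $\phi_2^3=t_1^6t_3^3$ and $\phi_3^4=t_1^{12}t_3^4$, these equations say that each of the following products is the identity:
\begin{align*}
W_1&=[4,4,-2]\cdot\phi_1^{-4}(\phi_1t_2)^4,\\
W_2&=[6,3,-2]\cdot\phi_2^{-3}(\phi_2t_2)^3,\\
W_3&=g\,[2,2,-1]\,g^{-1}\cdot[12,4,-3]\cdot\phi_3^{-4}(\phi_3t_2)^4 .
\end{align*}
Write out the multitwists using the table, and the last factors using \eqref{power}.
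The products become positive factorizations, of types
\[(2,2)+(4,0),\qquad (1,3)+(3,0),\qquad (1,1)+(1,6)+(4,0)\]
respectively. We have proved the following.

\begin{thm}\label{blocks}
The words $W_1,W_2,W_3$ are positive factorizations of types $(6,2)$, $(4,3)$ and $(6,7)$.
The twist curves of $W_k$ include $c_2$ and $\phi_k^{-1}(c_2)$.
\end{thm}

\begin{remark}
Factorizations of these three types were first given by Matsumoto \cite{Mat}, Baykur--Korkmaz \cite{BK} and Szab\'o \cite{Sz}.
We make no claim about Hurwitz equivalence with theirs.
Our exponents were suggested by degenerating the fixed elliptic curve in Xiao's families, in the spirit of Duryev's decomposition of modular curves \cite{Dur}.
The move on exponents in Proposition \ref{flip} is Selling's reduction step for binary quadratic forms \cite{Con}.
Neither observation enters the proof.
\end{remark}

\subsection{Simply Connected Fiber Sums}

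We call $H,W_1,W_2,W_3$ the \emph{blocks}.
Their invariants, which add under products, are as follows.
\[
\begin{array}{c|cccc}
 & H & W_1 & W_2 & W_3\\ \hline
(m,s) & (2,0) & (1,2) & (1,3) & (2,7)
\end{array}
\]

The curves $c_1$ and $c_2$ generate the fundamental group of a one-holed torus in $\Sigma$.
Killing them in $\pi_1(\Sigma)$ leaves the abelian group
\[Q=H_1(\Sigma)/\langle c_1,c_2\rangle\cong\mathbb Z^2,\]
with basis $c_4,c_5$.
Since $c_1,c_3,c_5$ bound a pair of pants, $c_3=\pm c_5$ in $Q$.
The homology class of $\phi_k^{-1}(c_2)$ is $c_2\pm kc_1\pm c_3$, which is also $\pm c_5$ in $Q$.
So the non-separating twist curves of every block include $c_2$ and a curve equal to $\pm c_5$ in $Q$.

The mapping class $\psi=(t_1t_2t_1)(t_4t_5t_4)$ exchanges $c_1$ with $c_2$, and $c_4$ with $c_5$, up to orientation.
For any block $V$, the non-separating twist curves of $V^\psi$ therefore include $c_1$ and a curve equal to $\pm c_4$ in $Q$.

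Consequently, if $V_1,\dots,V_j$ are blocks and $j\ge2$, then four of the non-separating curves in $V_1^\psi V_2\cdots V_j$ already kill $\pi_1(\Sigma)$.
Expansions leave these four curves in place.
An expansion also takes place inside a single block, so the word remains a product of two positive factorizations and Proposition \ref{usher} applies.
This proves the following.

\begin{prop}\label{sum}
Let $V_1,\dots,V_j$ be blocks, with $j\ge2$.
The factorization $V_1^\psi V_2\cdots V_j$, after any number of expansions, describes a genus $2$ Lefschetz fibration on a simply connected, minimal $4$-manifold.
\end{prop}

\begin{remark}
The type $(10,10)$ left open in \cite{BK} is realized by $W_2^\psi W_3$.
\end{remark}

\section{Geography}

\subsection{Restrictions on the Chern Numbers}

Let $(X,f)$ have type $(n,s)$.
By \eqref{inv},
\[c_1^2=2\chi_h-6+s\ge2\chi_h-6 .\]

For the upper bound, choose one component of each reducible fiber.
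This gives $s$ disjoint tori of square $-1$.
A regular fiber is disjoint from them, has square $0$, and is nonzero in $H_2(X;\mathbb R)$ because it is symplectic.
Together these classes span a negative semidefinite subspace of dimension $s+1$.
Such a subspace meets a maximal positive definite subspace only in $0$, so $b^-\ge s+1$.
On the other hand, $e-\sigma=2-2b_1+2b^-$ and \eqref{inv} give $b^-=8m-s-3+b_1$.
Hence
\begin{equation}\label{bound}
2s\le 8m-4+b_1 .
\end{equation}
Since $b_1\le b_1(\Sigma)=4$, it follows that $n=10m-2s\ge2m>0$.
Thus some vanishing cycle is non-separating, and in fact $b_1\le3$.
Now \eqref{bound} gives $s\le4m-1$, and it gives $s\le4m-2$ if $b_1=0$.
By \eqref{inv} we have $6\chi_h-3-c_1^2=4m-1-s$, so we obtain the first half of Theorem \ref{main}.

\begin{thm}\label{ineq}
Every genus $2$ Lefschetz fibration has $2\chi_h-6\le c_1^2\le6\chi_h-3$.
If its total space is simply connected, then $c_1^2\le 6\chi_h-4$.
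\end{thm}

\subsection{Filling the Region}

Let $(x,y)$ be as in Theorem \ref{main}, and put $m=x+1$ and $s=y-2x+6$.
The hypotheses become
\[s\ge0,\qquad 2m+s\ge8,\qquad 2s<7m,\]
and they force $m\ge2$.
By \eqref{inv} and Proposition \ref{sum}, it is enough to reach $(m,s)$ from a product of at least two blocks by expansions.
Recall that an expansion raises $m$ by one and preserves $N=m+s$.
The line $c_1^2=5\chi_h-3$, called the BK-line in \cite{Nak}, is the line $s=3m$.

\medskip\noindent\emph{Above the BK-line: $s>3m$.}
Take $7m-2s$ copies of $W_2$ and $s-3m$ copies of $W_3$.
Both numbers are positive, and
\[(7m-2s)\,(1,3)+(s-3m)\,(2,7)=(m,s).\]

\medskip\noindent\emph{On or below the BK-line, with $N\ge6$.}
Let $j=\min(m,\lfloor N/3\rfloor)$, so that $j\ge2$ and $3j\le N$.
We also have $N\le4j$.
If $j=m$ this is the condition $s\le3m$, and otherwise $N\le3j+2\le4j$.
Take $4j-N$ copies of $W_1$ and $N-3j$ copies of $W_2$.
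These $j$ blocks have total invariants $(j,N-j)$.
Since $0\le m-j\le N-j$, we can make $m-j$ expansions, and we arrive at $(m,s)$.

\medskip\noindent\emph{On or below the BK-line, with $N\le5$.}
The condition $2m+s\ge8$ leaves only $(m,s)=(4,0),(3,2),(4,1),(5,0)$.
The first is $H^\psi H$.
The other three are $H^\psi W_1$ with zero, one and two expansions.

\medskip
These cases are exhaustive, so we have the following.

\begin{thm}\label{real}
Every pair of integers $(x,y)$ with $y\ge0$ and $2x-6\le y\le5.5x-3$ equals $(\chi_h,c_1^2)$ for a simply connected, minimal genus $2$ Lefschetz fibration, which can be taken to be a fiber sum.
\end{thm}

Theorems \ref{ineq} and \ref{real} together prove Theorem \ref{main}.

\begin{remark}
Proposition \ref{sum} also applies to $W_3^\psi W_3$, which has type $(12,14)$ and $(\chi_h,c_1^2)=(3,14)$.
This point lies just outside the region of Theorem \ref{real}, and it attains the bound $c_1^2\le6\chi_h-4$.
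\end{remark}

\end{document}
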